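\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\dec{\operatorname{dec}}
\newcommand\Int{\operatorname{Int}}
\newcommand\CC{\mathbf C}

\begin{document}

\title[The Exact Relation between Dimensions]{The Exact Relation between the Dimensions\\ of First Countable Spaces\\ with a Countable Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a paracompact $\sigma$-space $X$, let $\Delta X$ be the least $n$ such that $X$ is a closed, at most $(n+1)$-to-one image of a zero-dimensional paracompact $\sigma$-space. It is proved that $\Ind X\le\dim X+\log_2(\Delta X-\dim X+1)$. Every triple $1\le\dim\le\Ind\le\Delta$ allowed by this inequality is realized by a first countable space with a countable network. In particular, the coincidence theorem announced by I.~M.~Leibo is false. All valid implications between its four conditions are determined.
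\end{abstract}

\maketitle

Throughout the paper, spaces are Tychonoff, maps are continuous, and ``zero-dimensional'' means $\dim\le0$. We write $\CC=2^\omega$ and $Q=[0,1]^\omega$.

Our terminology follows \cite{E} and \cite{G}.

By the theorem of Tumarkin and Hurewicz, $\ind$, $\Ind$, and $\dim$ agree on spaces with a countable base. Arkhangel'skii \cite{A} asked whether a countable network is enough, possibly together with first countability. Spaces with a countable network and noncoinciding dimensions were constructed under additional axioms by Delistathis and Watson \cite{DW} and by Dow and Hart \cite{DH}, and in ZFC by Charalambous \cite{C}. Leibo \cite[Theorem~1]{L1}, \cite{L2} stated that the following conditions are equivalent for every first countable paracompact $\sigma$-space $X$:
\begin{enumerate}
\item[(a)] $\dim X\le n$;
\item[(b)] $\Ind X\le n$;
\item[(c)] $X$ is a union of $n+1$ zero-dimensional $G_\delta$-sets;
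\item[(d)] some zero-dimensional paracompact $\sigma$-space $X_0$ admits a closed map onto $X$ whose fibers have at most $n+1$ points.
\end{enumerate}
In \cite{L1} the space $X_0$ is also required to be first countable. This is automatic for first countable $X$, because $X_0$ embeds in the product of $X$ and a metrizable space (see the proof of Statement~\ref{s1}).

We show that these conditions are not equivalent and find the exact relation between (a), (b), and (d). Let $\dec X$ and $\Delta X$ be the least $n$ for which (c) and (d), respectively, hold, or $\infty$ if there is no such $n$. Classical arguments give
\begin{equation}\label{e1}
\dim X\le\Ind X\le\min\{\dec X,\Delta X\},
\end{equation}
and all four numbers vanish if one of them does. For stratifiable spaces, $\Delta X<\infty$ implies $\dim X=\Ind X$ by a theorem of Oka \cite{O}. In general, the place of this equality is taken by a logarithmic bound, which needs no first countability.

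\begin{theorem}\label{t1}
If $X$ is a nonempty paracompact $\sigma$-space and $\Delta X<\infty$, then
$$\Ind X\le\dim X+\log_2(\Delta X-\dim X+1).$$
\end{theorem}

There is no further restriction on these three numbers.

\begin{theorem}\label{t2}
Let $1\le a\le b\le d\le\infty$, and suppose that $b\le a+\log_2(d-a+1)$ if $d$ is finite. Then there is a first countable space $X$ with a countable network such that $\dim X=a$, $\ind X=\Ind X=b$, and $\Delta X=d$.
\end{theorem}

Thus the least value of $\Delta$ compatible with $\dim=a\ge1$ and $\Ind=b<\infty$ is exactly $a+2^{b-a}-1$. Conditions (c) and (d) are independent of each other, even when $\dim$ and $\Ind$ agree.

\begin{theorem}\label{t3}
Let $1\le a\le c\le\infty$ and $a\le d\le\infty$. Then there is a first countable space $X$ with a countable network such that $\dim X=\Ind X=a$, $\dec X=c$, and $\Delta X=d$.
\end{theorem}

\begin{corollary}
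Let $n\ge1$. For first countable paracompact $\sigma$-spaces, and also for first countable spaces with a countable network, the only valid implications between \textup{(a)--(d)} are \textup{(c)$\Rightarrow$(b)}, \textup{(d)$\Rightarrow$(b)}, \textup{(b)$\Rightarrow$(a)}, and their compositions. In particular, Theorem~\textup1 and Corollary~\textup1 of \cite{L1} are false.
\end{corollary}

All proofs are in ZFC. As in \cite{C,DH,DW}, we raise the dimension of partitions by means of Kuratowski's function \cite{K}. The device of treating different partitions in different fibers goes back to Mazurkiewicz (see \cite{RSW}), our extension formulas adapt that of Dugundji \cite{D}, and the use of irreducible closed sets in Statement~\ref{s7} follows Alexandroff's argument for Cantor manifolds.

We use the following standard facts \cite{E,G}.
\begin{itemize}
\item Paracompact $\sigma$-spaces are perfectly normal and have coarser metrizable topologies. In perfectly normal spaces, $\dim$ and $\Ind$ satisfy the subspace theorem and the countable closed sum theorem. Spaces with a countable network have $\ind=\Ind$.
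\item If $X$ is perfectly normal and $S$ is metrizable, then $X\times S$ is perfectly normal, and it is zero-dimensional if both factors are (see also \cite{Ko}).
\item A coarser metrizable topology on a normal space $X$ is contained in a coarser metrizable topology of dimension at most $\dim X$ (Pasynkov's factorization theorem).
\item The inequality $\dim\le n$ is preserved by limits of inverse sequences of metrizable spaces and of inverse systems of compact spaces. It passes from compact spaces to their Lindel\"of subspaces.
\item In a metrizable space, every set lies in a $G_\delta$-set of the same dimension, and partitions can be chosen to miss a given zero-dimensional set. If $A',B'$ are disjoint closed neighborhoods of closed sets $A,B$, then each partition of a subspace between the traces of $A',B'$ contains the trace of a partition of the whole space between $A,B$. We call this \emph{extension of partitions}.
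\end{itemize}

Let $p\colon S\to Y$ be a map, and let $X$ be a subset of $Y$ with a finer topology. We denote by $S_X$ the set $p^{-1}(X)$, topologized as the subspace $\{(p(s),s)\}$ of $X\times S$. If $p$ is perfect, then so is $S_X\to X$.

We begin with Theorem~\ref{t1}.

\begin{definition}
A perfectly normal space $X$ has \emph{type} $(a,m)$ if there are a coarser metrizable topology $\rho$ with $\dim(X,\rho)\le a$ and a closed surjection $p\colon S\to(X,\rho)$ with fibers of at most $m$ points, where $S$ is metrizable and both $S$ and $S_X$ are zero-dimensional. We put $M_k=\{x:|p^{-1}(x)|\ge k\}$.
\end{definition}

The type is inherited by subspaces. A space of type $(a,m)$ has $\Ind\le m-1$. Indeed, a clopen decomposition $S_X=U\sqcup V$ yields the partition $p(U)\cap p(V)$, which is a closed, at most $(m-1)$-to-one image of a subspace of $U$, and induction applies. We also need the following description of $M_k$.

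\smallskip
$(*)$ \emph{The set $M_k$ is a union of $\rho$-closed sets $F_i=p(S_i)$, $i\in\omega$, where $S_i$ is closed in $S$ and every fiber over $F_i$ has at least $k-1$ points outside $S_i$.}
\smallskip

To see this, take a sequence of disjoint clopen covers of $S$ with mesh tending to~$0$. For distinct members $K_1,\dots,K_k$ of one cover, consider $F=\bigcap_l p(K_l)$ and $K_1\cap p^{-1}(F)$. The sets $F$ form a $\sigma$-locally finite closed family in $(X,\rho)$ with union $M_k$. Refine it by a $\sigma$-discrete closed family and take the unions of the discrete layers.

\begin{statement}\label{s1}
A paracompact $\sigma$-space $X$ with $\dim X\le a$ and $\Delta X\le m-1$ has type $(a,m)$.
\end{statement}

\begin{proof}
Let $p\colon X_0\to X$ be as in (d). For each coarser metrizable topology $\sigma$ on $X_0$, there is a coarser metrizable topology $\rho$ on $X$ making $p^{-1}\colon(X,\rho)\to(X_0,\sigma)$ upper semicontinuous. Indeed, let $\mathcal K_i$ be locally finite closed covers of $(X_0,\sigma)$ with mesh tending to $0$. The family $\{p(K):K\in\mathcal K_i\}$ is closed and locally finite. So there are functions $h_K\colon X\to[0,1]$ with locally finite supports and $h_K^{-1}(1)=p(K)$. The family stays closed and locally finite for the continuous pseudometric $\sum_K|h_K(x)-h_K(y)|$. Any $\rho$ making these countably many pseudometrics continuous will do.

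Alternating this observation with the factorization theorem, choose increasing sequences $\sigma_i$ and $\rho_i$ of such topologies, of dimension at most $0$ and $a$, so that $p^{-1}$ is upper semicontinuous from $\rho_i$ to $\sigma_i$ and $p$ is continuous from $\sigma_{i+1}$ to $\rho_i$. Their suprema $\sigma$ and $\rho$ satisfy the same dimension bounds. Put $S=(X_0,\sigma)$. The map $p\colon S\to(X,\rho)$ is continuous, and it is closed because its fibers are finite. Finally, $(p,\mathrm{id})\colon X_0\to X\times S$ is perfect and injective, so $S_X=X_0$.
\end{proof}

\begin{statement}\label{s2}
Let $X$ have type $(0,m)$, and let $k\ge1$. Between any disjoint closed sets $A,B\subseteq X$ there is a partition contained in $M_{k+1}\cup T$, where $T$ is closed and misses $M_k$.
\end{statement}

\begin{proof}
Take $F_i$ and $S_i$ from $(*)$. First we find an open $O\supseteq F_i$ and a partition of $O$ between $A\cap O$ and $B\cap O$ which lies in $F_i\cap M_{k+1}$.

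The set $(S_i)_X$ is closed in $X\times S$ and zero-dimensional. Hence it is covered by disjoint open sets $U^*,V^*\subseteq X\times S$ missing $B\times S$ and $A\times S$, respectively. Since $\dim(X,\rho)\le0$, there is a $\rho$-locally constant map $h\colon X\setminus F_i\to S_i$ such that, in a metric for $\rho$, the point $p(h(x))$ is less than twice as far from $x$ as $F_i$ is. Put $\Psi(x)=\{h(x)\}$ off $F_i$ and $\Psi(x)=S_i\cap p^{-1}(x)$ on $F_i$. As $p|S_i$ is closed, $\Psi$ is upper semicontinuous. Therefore, the sets $O$, $U$, $V$ of those $x$ for which $\{x\}\times\Psi(x)$ lies in $U^*\cup V^*$, $U^*$, $V^*$, respectively, are open in $X$. If $x\in O\setminus(U\cup V)$, then $|\Psi(x)|\ge2$, so $x\in F_i\cap M_{k+1}$, as required.

The same argument works in every subspace. Let $X^0=X$, and let $A_0,B_0$ be disjoint closed neighborhoods of $A,B$. Given an open $X^i\subseteq X$ and disjoint relatively closed $A_i,B_i\subseteq X^i$, find $O,U,V$ as above in $X^i$ for the set $F_i\cap X^i$. Choose an open $O_i\supseteq F_i\cap X^i$ whose closure $\overline O_i$ in $X^i$ lies in $O$, and put
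\begin{gather*}
C_i=\overline O_i\setminus(U\cup V),\qquad X^{i+1}=X^i\setminus C_i,\\
A_{i+1}=A_i\cup(U\cap\overline O_i),\qquad B_{i+1}=B_i\cup(V\cap\overline O_i).
\end{gather*}
We have $C_i\subseteq F_i\cap M_{k+1}\cap O_i$. Hence the closed set $T=X\setminus\bigcup_iO_i$ misses $M_k$. The complement of $\bigcup_i(\Int A_i\cup\Int B_i)$ is a partition between $A$ and $B$ contained in $T\cup\bigcup_iC_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We prove by induction on $a+m$ that a space $X$ of type $(a,m)$ with $\mu=m-a\ge1$ has $\Ind X\le a+\log_2\mu$. The case $\mu=1$ was noted above. Let $\mu\ge2$, $k=\lceil\mu/2\rceil$, and $j=a+\lfloor\log_2\mu\rfloor-1$. By the induction hypothesis, spaces of types $(a,m-k)$ and $(a-1,m-1)$ have $\Ind\le j$. By $(*)$ and the sum theorem, $\Ind M_{k+1}\le j$.

By $(*)$ again, $M_m$ is a zero-dimensional $F_\sigma$-set in $(X,\rho)$. The decomposition, enlargement, and sum theorems give a set $Z\supseteq M_m$ with $\dim(Z,\rho)\le0$ and $\dim(X\setminus Z,\rho)\le a-1$. The space $X\setminus Z$ is empty or has type $(a-1,m-1)$, so $\Ind(X\setminus Z)\le j$.

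Using open sets whose boundaries miss $Z$, choose locally finite closed covers $\mathcal D_i$ of $(X,\rho)$, with mesh tending to $0$, such that each point of $Z$ lies in only one member of $\mathcal D_i$. The sequences $(D_i)\in\prod_i\mathcal D_i$ with nonempty intersection form a zero-dimensional metrizable space $Y$ with a perfect surjection $\pi\colon Y\to(X,\rho)$. The points having more than one preimage form an $F_\sigma$-set $\Gamma\subseteq X\setminus Z$. The fiber product of $p$ and $\pi$ shows that $Y_X$ has type $(0,m)$, with $\pi^{-1}(M_l)$ in the role of $M_l$.

Let $A,B\subseteq X$ be disjoint and closed. Statement~\ref{s2} gives a partition $L\subseteq\pi^{-1}(M_{k+1})\cup T$ between their preimages in $Y_X$. The points of $X$ whose fibers lie entirely on one side of $L$ form two disjoint open sets. So there is a partition between $A$ and $B$ inside $M_{k+1}\cup\pi(T)\cup\Gamma$. The set $\pi(T)$ is closed and misses $M_k$, and $k-1\le m-k$; thus $\Ind\pi(T)\le j$. All three sets are $F_\sigma$, so the partition has $\Ind\le j$.
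\end{proof}

We turn to the examples. They are obtained by changing a metrizable topology on many disjoint closed sets.

\begin{definition}
A space $X$ with a countable network is \emph{fibered} over a coarser separable metrizable topology $\rho$ if it is partitioned into $\rho$-closed \emph{fibers} and its topology is generated by $\rho$ and real functions each of which is $\rho$-continuous off a single fiber.
\end{definition}

Subspaces of fibered spaces and their products with separable metrizable spaces are fibered in the obvious way.

\begin{statement}\label{s3}
Let $X$ be fibered over $\rho$.
\begin{enumerate}
\item[\rm(i)] Outside countably many fibers, each open, closed, or $G_\delta$ subset of $X$ coincides with a subset of $(X,\rho)$ of the same kind.
\item[\rm(ii)] If $(X,\rho)$ and all fibers of $X$ have $\dim\le n$, then $\dim X\le n$.
\end{enumerate}
\end{statement}

\begin{proof}
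An open set is a countable union of basic sets, and each of these involves finitely many functions. This gives (i). For a finite set $E$ of fibers, let $X_E$ be $X$ with the topology generated by $\rho$ and the functions attached to members of $E$. It is the union of these fibers and an $F_\sigma$-set carrying the topology $\rho$, so $\dim X_E\le n$. The Lindel\"of space $X$ embeds in the inverse limit of the spaces $\beta X_E$, which gives (ii).
\end{proof}

\begin{statement}\label{s4}
Let a separable metrizable space $(X,\rho)$ be partitioned into closed sets, and let $\mathcal N$ be its countable closed network, closed under finite intersections. Suppose that each member $K$ of the partition has a finer first countable topology $\tau_K$ for which the trace of $\mathcal N$ is a network. Then $X$ has a first countable topology with network $\mathcal N$ which is fibered over $\rho$ with fibers $(K,\tau_K)$.
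\end{statement}

\begin{proof}
Regard $\rho$ as a metric, write $\mathcal N=\{N_i:i\in\omega\}$, and fix $K$. For $y\notin K$, let $k(y)$ be the largest $k$ such that $K\cap\bigcap\{N_i:i<k,\ y\in N_i\}$ is nonempty, and pick $r(y)$ in this set. Put
$$O_y=B(y,\rho(y,K)/2)\setminus\bigcup\{N_i:i<k(y),\ y\notin N_i\}.$$
Take a locally finite partition of unity $(\varphi_y)$ on $X\setminus K$ subordinate to $(O_y)$. Extend each bounded $\tau_K$-continuous function $f$ to $X$ by $\hat f=\sum_yf(r(y))\varphi_y$ off $K$. Give $X$ the topology generated by $\rho$ and all $\hat f$, for all $K$. It induces $\tau_K$ on $K$.

Let $x\in K\cap N_m$ and $|f-f(x)|\le\varepsilon$ on $K\cap N_m$. Choose $\delta>0$ so that $B(x,\delta)$ misses each $N_i$, $i\le m$, not containing $x$. Suppose that $z\in N_m\cap B(x,\delta/2)$ and $\varphi_y(z)>0$. Then $\rho(y,x)<\delta$, so $k(y)>m$. Since $z\in O_y$, we get $y\in N_m$ and $r(y)\in N_m$. Thus $|\hat f-f(x)|\le\varepsilon$ on $N_m\cap B(x,\delta/2)$. It follows that $\mathcal N$ is a network for the new topology.

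For $x\in K$, take a $\tau_K$-continuous $g\colon K\to[0,1]$ such that the sets $\{g<\varepsilon\}$ form a base at $x$. For any $f$ and $\varepsilon>0$, there is a $C$ with $|f-f(x)|\le\varepsilon+Cg$. Then $|\hat f-f(x)|\le\varepsilon+C\hat g$. Functions attached to other fibers are $\rho$-continuous at $x$. Hence the sets $B(x,1/n)\cap\{\hat g<1/n\}$ form a base at $x$.
\end{proof}

This reduces Theorem~\ref{t2} to a problem about metrizable spaces. Fix an integer $a\ge1$. The \emph{excess} of a sequence of surjections $p_i$ onto $Y$ at a point $y$ is $\sum_i(|p_i^{-1}(y)|-1)$. The excess of the sequence is the supremum of these numbers.

\begin{definition}
A \emph{frame} is a separable metrizable space $Y$ with $\dim Y\le a$, together with a countable closed network $\mathcal N$, closed under finite intersections, and perfect surjections $p_i\colon R_i\to Y$, $i\in\omega$, from zero-dimensional separable metrizable spaces. The $p_i$ are called \emph{presentations}, and their excess is the excess of the frame. A \emph{refinement} of $Y$ is a subset $Y'$ with a finer topology which is a frame with respect to the trace of $\mathcal N$ and the maps $(R_i)_{Y'}\to Y'$. In particular, subspaces are refinements.
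\end{definition}

\begin{definition}
Nonempty frames have \emph{rank} $\ge0$. A frame has rank $\ge n+1$ if it has a refinement $Y'$ with disjoint closed sets $A,B$ and a disjoint family $\mathcal F$ of subspaces of $Y'$ such that each member of $\mathcal F$ has rank $\ge n$ and is closed in $\bigcup\mathcal F$, and each partition of $Y'$ between $A$ and $B$ contains uncountably many members of $\mathcal F$.
\end{definition}

We say that a frame $F$ is \emph{inscribed} in a frame $Y$ if $F$ is a topological subspace of $Y$ and each refinement of $F$ is a refinement of $Y$. In this case, by induction, a subset of $F$ of rank $\ge n$ also has rank $\ge n$ with respect to $Y$, and so does every larger subset of $Y$.

\begin{statement}\label{s5}
If a frame $Y$ has rank $\ge n$ and excess $\le d$, then there is a first countable space $X$ with a countable network such that $\dim X\le a$, $\Ind X\ge n$, and $\Delta X\le d$.
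\end{statement}

\begin{proof}
We prove by induction that $X$ can be chosen as a subset of $Y$ with a finer topology, with the trace of $\mathcal N$ as a network and with $(R_0)_X$ zero-dimensional. For $n=0$, take a point. Let $Y',A,B,\mathcal F$ witness rank $\ge n+1$, and choose such spaces $X_F\subseteq F$, $F\in\mathcal F$, with $\Ind X_F\ge n$. Apply Statement~\ref{s4} to $X=\bigcup X_F\subseteq Y'$. By Statement~\ref{s3}(ii), $\dim X\le a$ and $\dim(R_0)_X\le0$.

Let $L$ be a partition of $X$ between the traces of disjoint closed neighborhoods of $A$ and $B$ in $Y'$. By Statement~\ref{s3}(i) and extension of partitions, outside countably many fibers $L$ contains the trace of a partition of $Y'$ between $A$ and $B$. So $L$ contains some $X_F$, and $\Ind X\ge n+1$.
\end{proof}

The next statement assembles frames so that multiplicities add instead of multiplying.

\begin{statement}\label{s6}
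Let $\pi_i\colon P_i\to P$, $i\in\omega$, be perfect surjections of separable metrizable spaces with excess $\le e$. Let $F_j$, $j\in\omega$, be disjoint closed subsets of $P$ which are frames of dimension $\le r\le a$ and excess $\le d$. Suppose that each $\pi_i^{-1}(F_j)$ is a finite disjoint union of closed \emph{sheets} mapped homeomorphically onto $F_j$. Then some $G_\delta$-set $Y\supseteq\bigcup_jF_j$ of $P$ is a frame of dimension $\le r$ and excess $\le d+e$, in which all $F_j$ are inscribed and whose $i$th presentation factors through $\pi_i$.
\end{statement}

\begin{proof}
To all pairs $(\Lambda,u)$, where $\Lambda$ is a sheet over $F_j$ in any $P_i$ and $u\in2^{<\omega}$, assign presentations $q_{\Lambda,u}$ of $F_j$ with pairwise distinct indices. Regard $q_{\Lambda,u}$ as a map onto $\Lambda$.

Fix $i$ and list the sheets in $P_i$ as $\Lambda_0,\Lambda_1,\dots$. The set
$$Z_u=\bigcup_{m>|u|}\{x\in\Lambda_m:|q_{\Lambda_m,u}^{-1}(x)|=1\}$$
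is zero-dimensional by the sum theorem. Choose pairs $(E_k,E'_k)$ of disjoint closed sets in $P_i$ such that, whenever $x\in O$ with $O$ open, some $k$ satisfies $x\in E_k$ and $P_i\setminus E'_k\subseteq O$.

We define closed sets $A_u=A_{u0}\cup A_{u1}$, starting with $A_\varnothing=P_i$. For $m\le|u|$, we also define closed subsets $D^m_u$ of the domain of $q_{\Lambda_m,u|m}$ with image $A_u\cap\Lambda_m$. For $m=|u|$, this is the full preimage. Given $A_u$, split each $D^m_u$, $m\le|u|$, into relatively clopen sets $D^m_{u0}$ and $D^m_{u1}$ as follows. If $|u|=2k$, their images must miss $E_k$ and $E'_k$, respectively. At successive odd levels, split by the successive members of a countable clopen base of $D^m_{u|m}$.

Let $C_\varepsilon$ be the union of the images of the sets $D^m_{u\varepsilon}$, $m\le|u|$. Put $(E,E')=(E_k,E_k')$ if $|u|=2k$ and $E=E'=\varnothing$ otherwise. In $A_u\setminus(C_0\cap C_1)$, take a partition missing $Z_u$ between the traces of $C_0\cup E'$ and $C_1\cup E$, with corresponding sides $U_0$ and $U_1$. Put $A_{u0}=A_u\setminus U_1$ and $A_{u1}=A_u\setminus U_0$.

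Let $R_i=\{(x,\xi)\in P_i\times\CC:x\in A_{\xi|k}\text{ for all }k\}$. It projects perfectly onto $P_i$, and hence onto $P$. If $x\in E_k$, then $A_{\xi|(2k+1)}$ misses $E'_k$. So the projection $R_i\to\CC$ is an embedding, and $R_i$ is zero-dimensional. For $|u|=m$, send a point of $D^m_u$ to $(x,\xi)$, where $x$ is its image and $\xi$ records the pieces containing it. Because of the odd levels, this is an embedding. Since fibers are finite, it identifies the part of $R_i$ over $\Lambda_m$ with $\bigoplus_{|u|=m}D^m_u$.

If $x\in\Lambda_m$ lies in $A_{u0}\cap A_{u1}$ with $|u|<m$, then $x\notin Z_u$. Therefore, the number of points of $R_i$ over $x$ is at most
$$1+\sum_{|u|\le m}(|q_{\Lambda_m,u}^{-1}(x)|-1).$$
Summing over the sheets and over $i$, we see that the maps $R_i\to P$ have excess $\le d+e$ at the points of $\bigcup_jF_j$. The set where this inequality holds is $G_\delta$, since the points with at least $k$ preimages in $R_i$ form an $F_\sigma$-set. Intersect it with a $G_\delta$-set of dimension $\le r$ containing $\bigcup_jF_j$ to obtain $Y$, and include the networks of all $F_j$ in that of $Y$. The above description of $R_i$ over the sheets shows that each $F_j$ is inscribed.
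\end{proof}

To estimate ranks, we use singular homology with coefficients in $\mathbb Z/2$.

\begin{definition}
A closed set $L\subseteq Q$ has \emph{codimension} $\le j$ if there is a nonzero linear functional $\gamma$ on $H_i(O,O\setminus L)$ for some open $O\subseteq Q$ and some $i\le j$. Given such $(L,O,\gamma)$, a map $g\colon Q\to Q$ is \emph{essential} on an open set $U$ if $\gamma g_*$ is nonzero on $H_i(\Omega,\Omega\setminus g^{-1}L)$, where $\Omega=U\cap g^{-1}O$.

Let $T$ be a nonempty separable metrizable space. A frame $Y\subseteq T\times Q$ is \emph{$(j,n)$-large} if $Y\cap g^{-1}L$ has rank $\ge n$ for all such $(L,O,\gamma)$ and all maps $g\colon T\times Q\to Q$ whose slices $g(t,\cdot)$ are essential on $Q$.
\end{definition}

By convexity of $Q$, being essential on a given set persists under uniformly small changes of the map. For a one-point $T$, a frame $Y\subseteq Q$ is $(j,n)$-large exactly when $Y\cap L$ has rank $\ge n$ for every $L$ of codimension $\le j$.

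\begin{statement}\label{s7}
For each $(j,n)$-large frame $Y$, there is a frame $Y^*\subseteq Q$, of no greater dimension and excess, such that
\begin{enumerate}
\item[\rm(i)] if $L$ has codimension $\le j$, then $Y^*\cap L$ contains $\mathfrak c$ disjoint relatively closed sets of rank $\ge n$;
\item[\rm(ii)] $Y^*$ is $(j-1,n+1)$-large.
\end{enumerate}
\end{statement}

\begin{proof}
Let $\overline T$ be a metrizable compactification of $T$. Take embeddings $\varphi_m\colon\CC\times\overline T\times Q\to Q$ with disjoint images which converge uniformly to the projection. (Keep the first $m$ coordinates, set the remaining even ones equal to $2^{-m}$, and use the remaining odd ones for an embedding.) Put $Y^*=\bigcup_m\varphi_m(\CC\times Y)$, where $\CC\times Y$ has the product frame structure. Make $Y^*$ a frame by Statement~\ref{s6} with $P=Y^*$ and $\pi_i=\mathrm{id}$. Call the closed sets $\varphi_m(\{\alpha\}\times Y)$ \emph{layers}. Given $(L,O,\gamma)$ as in the definition, all slices of $\varphi_m$ are essential for large $m$. So $L$ meets $\mathfrak c$ layers in sets of rank $\ge n$, which proves (i).

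Now let $0\ne z\in H_i(O,O\setminus L)$ with $i<j$. By Zorn's lemma and compactness of supports, there is a minimal closed $L_0\subseteq L$ such that $z$ is nonzero in $H_i(O,O\setminus L_0)$. The local homology groups of $Q$ vanish, so $L_0$ contains distinct points $x_1,x_2$. Let $H$ be a partition of $Q$ between them, with sides $U_1,U_2$. Then $z$ vanishes for both sets $L_0\setminus U_1$ and $L_0\setminus U_2$. The Mayer--Vietoris sequence gives $H_{i+1}(O,O\setminus(L_0\cap H))\ne0$. Thus $L_0\cap H$ meets $\mathfrak c$ layers in sets of rank $\ge n$.

By transfinite recursion, select $\aleph_1$ of these intersections for each $H$, never using a layer twice. By extension of partitions, the selected family and the traces of disjoint closed neighborhoods of $x_1,x_2$ witness that $Y^*\cap L$ has rank $\ge n+1$.
\end{proof}

The \emph{path space} of a countable forest with finitely many roots consists of its nodes and infinite branches. Its topology is generated by the \emph{cones} $[s]$, which consist of a node $s$ and everything extending it, and by their complements. It is compact, metrizable, and zero-dimensional. If $s$ has infinitely many children, their cones converge to $s$. When the nodes of positive depth carry signs $\varepsilon_s=\pm1$, we define the Kuratowski function
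$$\kappa(w)=\sum_{1\le\nu\le|w|}2^{-\nu}\varepsilon_{w|\nu}.$$
It is continuous at branches. Its value at a node of depth $\nu\ge1$ is an odd multiple of $2^{-\nu}$. If $\kappa(w)$ is such a multiple, then $|w|\ge\nu$ and $\kappa(w|\nu)=\kappa(w)$.

\begin{statement}\label{s8}
For $0\le r\le a$ and $n\ge0$, there is an $(r,n)$-large frame of dimension $\le r$ and excess $\le r+2^n-1$.
\end{statement}

\begin{proof}
Let $n=0$. For each $i$, repeatedly cut $Q$ and the resulting boxes in two by hyperplanes $x_l=t$, so that the diameters tend to $0$. This gives surjections $\CC\to Q$, indexed by $i$. Arrange that no hyperplane is used twice in the whole construction. Let $Y$ consist of the points lying on at most $r$ of these hyperplanes. Over $Y$ the surjections have excess $\le r$, so $\dim Y\le r$ by \eqref{e1}. A relative cycle of $(O,O\setminus L)$ of dimension $\le r$ can be made piecewise linear and then moved into $Y$ by a small homothety and a small generic translation. Hence $Y$ meets every $L$ of codimension $\le r$. With any admissible network, $Y$ is the required frame.

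Suppose that the assertion holds for $n$ and all $r$. Fix $r$ and put $e=2^n-1$. Statement~\ref{s7} gives a frame $Y\subseteq Q$ of dimension $\le r$ and excess $\le r+e$ which satisfies (i) and (ii) with $j=r$. With $0$ in place of $r$, it gives a zero-dimensional frame $Z$ of excess $\le e$ containing $\mathfrak c$ disjoint closed sets of rank $\ge n$. We may assume that the presentations of $Z$ have domains $Z_i\subseteq\CC$.

\emph{Step 1: the new frame.} Choose successively finer partitions $\mathcal C_k$ of $Z$ into nonempty clopen sets, with $\mathcal C_0=\{Z\}$ and mesh tending to $0$. For $C\in\mathcal C_k$, let $U_i^k(C)$ be the set of initial segments of length $\max(k-i,0)$ of the points of $Z_i$ over $C$. Since the presentations are closed, we can take the partitions so fine that
\begin{equation}\label{e2}
\sum_i(|U_i^k(C)|-1)\le e\qquad(C\in\mathcal C_k).
\end{equation}
List all triples $(k,i,u)$ with $i\le k$ and $u\in2^{k-i}$ as $(k_\nu,i_\nu,u_\nu)$, $\nu\in\omega$, with $k_\nu$ nondecreasing.

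Label the root of $\omega^{<\omega}$ by $C_\varnothing=Z$. Label each other node $s$ by a sign $\varepsilon_s$ and a set $C_s\in\mathcal C_{k_{|s|}}$ contained in that of its parent. Let every admissible label occur at infinitely many children of every node. Let $W$ be the subspace of the path space consisting of all nodes and of those branches $\beta$ for which $\bigcap_\nu C_{\beta|\nu}$ is nonempty. This intersection is then a point $\zeta(\beta)$, which depends continuously on $\beta$.

For each $i$, form a forest over this tree. Its nodes over $s$, where $|s|=\nu$, are the words $u\in U_i^{k_\nu}(C_s)$, except that $u$ is replaced by two copies $u^+,u^-$ if $(i,u)=(i_\nu,u_\nu)$. The parent of a word over a child $s'$ of $s$ is its initial segment over $s$. If that segment is doubled, take the copy with sign $\varepsilon_{s'}$. Let $W_i$ be the part of the path space of this forest lying over $W$.

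The maps $W_i\to W$ are perfect and onto. A branch of $W_i$ over $\beta$ is determined by the union of its words, which is a point of $Z_i$ over $\zeta(\beta)$ and depends continuously on the branch. Together with \eqref{e2}, this shows that the excess of these maps is at most $e+1$.

Let $P\subseteq W\times Q$ consist of the sets $F_s=\{s\}\times Y$ over nodes and $\{\beta\}\times Q$ over branches. Apply Statement~\ref{s6} to these $F_s$ and to the pullbacks of the maps $W_i\to W$. We obtain a frame $Y^+\subseteq P$ of dimension $\le r$ and excess at most
$$(r+e)+(e+1)=r+2^{n+1}-1.$$
Add to its network the closures in $Y^+$ of the sets $\{(\beta,x)\in Y^+:\zeta(\beta)\in N\}$, where $N$ runs through the network of $Z$, and close it under finite intersections. Write $Y^+=P\cap\bigcap_{\nu\ge1}G_\nu$ with $G_\nu$ open in $W\times Q$.

We show that $Y^+$ is $(r,n+1)$-large. Fix $(L,O,\gamma)$ and $g\colon W\times Q\to Q$ as in the definition. For a node $s$, put $g_s=g(s,\cdot)$ and $L_s=g_s^{-1}L$. If some $L_s$ has codimension $\le r-1$, then we are done by property (ii) of $Y$. Assume that this is not so. In particular, $\gamma$ has degree $r$.

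\emph{Step 2: a subset of $Y^+\cap g^{-1}L$.} Let $E_s\subseteq L_s$ be the closed set of points on each neighborhood of which $g_s$ is essential. We claim that if $g_s$ is essential on $U$, then $E_s\cap U$ contains a closed set of codimension $\le r$.

Put $\Omega=U\cap g_s^{-1}O$. We have $H_{r-1}(\Omega',\Omega'\setminus L_s)=0$ for all open $\Omega'$. By the Mayer--Vietoris sequence and compactness of supports, $H_r(\Omega\setminus E_s,\Omega\setminus L_s)$ is therefore generated by classes supported in the members of any given open cover of $\Omega\setminus E_s$. Hence $\gamma(g_s)_*$ vanishes on this group, and the group does not map onto $H_r(\Omega,\Omega\setminus L_s)$. The exact sequence of the triple gives $H_r(\Omega,\Omega\setminus E_s)\ne0$. Intersecting $E_s$ with a closed neighborhood, lying in $\Omega$, of the support of a nontrivial cycle proves the claim.

We now choose a subtree $\Sigma$ and open sets $O_s$, $s\in\Sigma$, on which $g_s$ is essential, starting with $O_\varnothing=Q$. Given $O_s$, put $V_s=Y\cap E_s\cap O_s$. By the claim and (i), $V_s$ contains $\mathfrak c$ disjoint closed sets of rank $\ge n$. Fix a countable dense $D_s\subseteq V_s$. To each $x\in D_s$, \emph{attach} infinitely many children $s'$ of $s$ with each admissible label, using no child twice, so that
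$$x\in O_{s'},\qquad\overline O_{s'}\subseteq O_s,\qquad[s']\times\overline O_{s'}\subseteq G_{|s'|}.$$
This is done by first choosing a small $O_{s'}$ and then taking $s'$ so near $s$ that the last inclusion holds and $g_{s'}$ is essential on $O_{s'}$. We also arrange that, for each $\delta>0$, only finitely many sets $O_s$ have diameter greater than $\delta$.

For a branch $\beta\in W$ of $\Sigma$, let $x_\beta$ be the point of $\bigcap_\nu\overline O_{\beta|\nu}$. Let $K$ consist of all these points $(\beta,x_\beta)$ and of the \emph{slices} $\{s\}\times V_s$, $s\in\Sigma$. The slices are dense in $K$, so $K\subseteq Y^+\cap g^{-1}L$.

\emph{Step 3: a refinement.} Let $\widetilde K$ be $K$ with the topology of the graph of $(w,x)\mapsto\kappa(w)$. We check that $\widetilde K$ is a refinement of $Y^+$. The network condition holds because $\kappa$ is constant on each $F_s$ and continuous at branches.

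For $s\in\Sigma$, define $h_s\colon K\to Q$ as follows. It is the projection on the slice over $s$, equals $x$ over the cone of a child attached to $x\in D_s$, and is constant outside $[s]$. This map is continuous, and off the slice over $s$ it is a locally constant function of $w$. The maps $w$, $\kappa$, and $h_s$, $s\in\Sigma$, generate the topology of $\widetilde K$. The image of $\widetilde K$ under $w$, $\kappa$, and finitely many $h_s$ is a union of finitely many closed copies of sets $V_s$ and an open set embeddable in $W\times[-1,1]$. Passing to the inverse limit, we get $\dim\widetilde K\le\max(r,1)\le a$.

The $i$th presentation of $Y^+$ factors through the pullback of $W_i\to W$. So it remains to show that $W_i$ stays zero-dimensional when $\kappa$ is made continuous. Given $-1\le t_0<t_1\le1$, we find a clopen set between $\{\kappa\le t_0\}$ and $\{\kappa<t_1\}$. Take $k\ge i$ large and let $\nu_0$ be the first index with $k_{\nu_0}=k$. Then $(t_0,t_1)$ contains an open interval $J$ whose endpoints are consecutive multiples of $2^{1-\nu_0}$. For $u\in2^{k-i}$, let $\nu(u)$ be the index of $(k,i,u)$, and choose an odd multiple $\theta_u\in J$ of $2^{-\nu(u)}$.

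Nodes of depth less than $\nu_0$ have $\kappa\notin J$. Every other point of $W_i$ has a word $u$ at depth $\nu_0$, and this word is locally constant. If $\kappa=\theta_u$ at such a point, then the point lies in the cone of a doubled word $u^\pm$, and $\pm(\kappa-\theta_u)\ge0$ throughout that cone. Take the nodes of depth less than $\nu_0$ with $\kappa\le\inf J$, and the points with word $u$ at which either $\kappa<\theta_u$, or $\kappa=\theta_u$ and this sign is minus. They form the required clopen set.

\emph{Step 4: partitions.} Let $H$ be a partition of $\widetilde K$ between $\{\kappa\le-1/2\}$ and $\{\kappa\ge1/2\}$ which contains no slice. By extension of partitions, there are disjoint open sets $U^-\supseteq K\times\{-1\}$ and $U^+\supseteq K\times\{1\}$ in $K\times[-1,1]$ covering the graph of $\kappa$ over $K\setminus H$. Let $K_s$ be the part of $K$ over $[s]$. Call $s\in\Sigma$ \emph{crossed} if
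$$K_s\times\{\kappa(s)-2^{-|s|}\}\subseteq U^-\quad\text{and}\quad K_s\times\{\kappa(s)+2^{-|s|}\}\subseteq U^+.$$

The root is crossed. If $s$ is crossed, pick $x\in D_s$ with $(s,x)\notin H$. If $(s,x,\kappa(s))\in U^-$, then all but finitely many children of sign $+1$ attached to $x$ are crossed. Otherwise, the same holds for sign $-1$. For each admissible set $C$, select one such crossed child labeled by $C$, and continue.

Every $z\in Z$ determines a unique selected branch $\beta$ with $\zeta(\beta)=z$. The map $z\mapsto(\beta,x_\beta)$ is an embedding of $Z$ in $\widetilde K$; denote its image by $Z_H$. The point $(\beta,x_\beta,\kappa(\beta))$ lies in the closures of both $U^-$ and $U^+$, so $Z_H\subseteq H$. All children selected at one node are attached to the same point. Hence the closure of $Z_H$ in $\widetilde K$ lies in $Z_H\cup D$, where $D=\bigcup_s\{s\}\times D_s$ is countable.

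The copy $Z_H$ of the frame $Z$ is inscribed in $\widetilde K$. Indeed, the network of $Z$ was added in Step~1. Over $Z_H$, the domain $R_i$ of the $i$th presentation maps continuously to $Z_i$, compatibly with $\zeta$. So, for a refinement $Z'$ of $Z$, the space $(R_i)_{Z'}$ embeds in $R_i\times(Z_i)_{Z'}$ and is zero-dimensional.

Form $\mathcal F$ as follows. In each slice, take uncountably many disjoint closed sets of rank $\ge n$ missing $D$. For each of the at most $\mathfrak c$ partitions $H$ containing no slice, take the copies in $Z_H$ of $\aleph_1$ of the $\mathfrak c$ disjoint closed subsets of $Z$ of rank $\ge n$, using no subset twice. The family $\mathcal F$ is disjoint, its members are closed in its union, and every partition between $\{\kappa\le-1/2\}$ and $\{\kappa\ge1/2\}$ contains uncountably many of them. Thus $Y^+\cap g^{-1}L$ has rank $\ge n+1$.
\end{proof}

In the remaining proofs, we use the fact that each of our invariants of a countable topological sum is the supremum of its values on the summands. All of them equal $a$ on $[0,1]^a$ and $\infty$ on $Q$.

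\begin{proof}[Proof of Theorem~\ref{t3}]
For finite $c,d\ge1$, we construct a first countable space $X(c,d)$ with a countable network, $\dec=c$, and $\Delta=d$. By \eqref{e1}, the spaces $X(c,1)$ and $X(1,d)$ have $\dim=\Ind=1$. Their sums with a cube then give all cases of the theorem.

Let $T$ be the path space of $\omega^{<\omega}$. Give each node a \emph{color} in $\{0,\dots,c\}$ and a \emph{direction} in $\{0,\dots,d\}$, so that every pair occurs at infinitely many children of every node. Form a forest with nodes $(s,0),\dots,(s,d)$ over each $s$. The parent of every node over a child $s'$ of $s$ is $(s,j)$, where $j$ is the direction of $s'$. Its path space $T'$ maps onto $T$ with fibers of at most $d+1$ points.

By a \emph{Kuratowski set} we mean the closure $K$ of a set of nodes $q_t\in T$, $t\in\omega^{<\omega}$, with the following properties. The nodes $q_{tk}$, $k\in\omega$, lie in the cones of distinct children of $q_t$. These children have one direction for all even $k$ and another for all odd $k$. The nodes $q_t$ have one color for all even $|t|$ and another for all odd $|t|$. The map $t\mapsto q_t$ extends to a homeomorphism of $T$ onto $K$. So the signs $\varepsilon_{tk}=(-1)^k$ define $\kappa$ on $K$; let $\widetilde K$ be its graph.

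The space $\widetilde K$ is not zero-dimensional: following crossed nodes as in Step~4, with one-point slices, we find a point in every partition between $\{\kappa\le-1/2\}$ and $\{\kappa\ge1/2\}$. On the other hand, let $\theta$ be an odd multiple of $2^{-\nu}$. In $T'_{\widetilde K}$, the points with $\kappa<\theta$, together with those having $\kappa=\theta$ and passing over their node $q_t$, $|t|=\nu$, in the direction of odd $k$, form a clopen set. The same recipe works in $\widetilde K$ once all $q_t$ with $|t|=\nu$ are deleted. Hence $T'_{\widetilde K}$ is zero-dimensional, and so is the space obtained from $\widetilde K$ by deleting the nodes of all colors but one.

Assign to each $\alpha\in\CC$ either a $c$-tuple of $G_\delta$-subsets of $\CC\times T$ or a closed subset of $\CC\times T\times\CC$, so that every such object occurs uncountably often. We define $K_\alpha\subseteq T$.

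Suppose that $\alpha$ is assigned a $c$-tuple. If its sections at $\alpha$ do not cover $T$, let $K_\alpha$ consist of one uncovered point. Otherwise, shrinking a cone $c+1$ times, we find a cone in which, for each color, the nodes of that color lying in some one section are dense. Two colors share a section $G=\bigcap_\nu G_\nu$, where the $G_\nu$ are open and decreasing. Choose $q_t\in G$ of these two colors, with $[q_{tk}]\subseteq G_{|t|}$, to obtain a Kuratowski set $K_\alpha\subseteq G$.

Suppose that $\alpha$ is assigned a closed set, with section $H\subseteq T\times\CC$ at $\alpha$. If some point of $T$ has no preimage or more than $d$ preimages in $H$, let $K_\alpha$ consist of that point. Otherwise, take a minimal closed $R\subseteq H$ projecting onto $T$. Each nonempty open subset of $R$ contains the full preimage of a cone. For each node $q$ and each direction, the preimages of the cones of the children of $q$ with that direction accumulate at some point of $R$ over $q$. Two of the $d+1$ directions share such a point $r(q)$. So we can choose the nodes $q_t$ of a Kuratowski set $K_\alpha$ in such a way that the preimages of $[q_{tk}]$ in $R$ have diameter at most $2^{-|t|}$ and converge to $r(q_t)$ as $k\to\infty$. Then $r$ extends to a continuous section $K_\alpha\to H$.

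Let $X=\bigcup_\alpha\{\alpha\}\times K_\alpha$, with Kuratowski sets carrying their graph topologies. Apply Statement~\ref{s4}, using the products of clopen subsets of $\CC$ with clopen subsets or single nodes of $T$ as the network. By Statement~\ref{s3}(ii), the pullback of $T'$ over $X$ is zero-dimensional. So is each of the $c+1$ $G_\delta$-sets obtained from $X$ by deleting the points over the nodes of all colors but one. Thus $\Delta X\le d$ and $\dec X\le c$.

Suppose that $X$ is covered by $c$ sets of type $G_\delta$. By Statement~\ref{s3}(i), they agree with the traces of some $c$-tuple outside countably many fibers. Take a nonexceptional $\alpha$ assigned this tuple. Then $K_\alpha$ is a Kuratowski set, and one of the sets contains $\widetilde K_\alpha$. Hence $\dec X=c$.

Suppose that $X_0\to X$ is a closed, at most $d$-to-one surjection as in (d). Then $X_0$ is Lindel\"of, so it has a countable network. Being zero-dimensional, it admits a continuous injection into $\CC$. Hence it embeds over $X$ as a closed subset of $X\times\CC$. Outside countably many fibers, it is the trace of a closed subset of $\CC\times T\times\CC$. For a nonexceptional $\alpha$ assigned this set, $K_\alpha$ is a Kuratowski set, and the section embeds $\widetilde K_\alpha$ in $X_0$. This contradiction gives $\Delta X=d$.
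\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $b$ be finite and $n=b-a$. Take the frame of Statement~\ref{s8} with $r=a$ and apply Statement~\ref{s7}(ii) $a$ times. We obtain a $(0,b)$-large frame in $Q$ of excess $\le a+2^n-1\le d$. Its rank is $\ge b$, since $Q$ has codimension $\le0$. Let $X_b$ be the sum of $[0,1]^a$ and the space given by Statement~\ref{s5}. Then $\dim X_b=a$, $\Ind X_b\ge b$, and $\Delta X_b\le a+2^n-1$. By Theorem~\ref{t1}, $\Ind X_b=b$. Adding a summand from Theorem~\ref{t3} with $\Ind=1$ and $\Delta=d$ gives the required space. If $a<b=\infty$, take $\bigoplus_{m\ge a}X_m$. If $a=\infty$, take $Q$.
\end{proof}

Theorems~\ref{t1} and~\ref{t2} describe all triples $(\dim,\Ind,\Delta)$, and Theorem~\ref{t3} describes all quadruples $(\dim,\Ind,\dec,\Delta)$ with $\dim=\Ind$. We have not determined how $\dec$ is related to the other three numbers in the remaining case.

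\begin{problem}
Let $1\le a<b<\infty$. What is the least value of $\dec X$ for a first countable space $X$ with a countable network such that $\dim X=a$, $\Ind X=b$, and $\Delta X<\infty$?
\end{problem}

\end{document}
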